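\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Norm}{\mathfrak{N}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}

\title[An integral test and a singular cubic surface]{Counting rational points on a singular cubic surface by an integral test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frei used a universal torsor to prove Manin's conjecture for the cubic surface $x_0^3=x_1x_2x_3$ over every number field, with error term $O(B(\log B)^5)$. We give a short proof of his theorem. The counting function is expressed through sums over nine ideals. By the triangle inequality, the summand is monotone on the Arakelov class group, so each sum lies between two integrals. The only lattice points we count are those in a product of intervals and discs.
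\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field, and let $S\subseteq\PP^3$ be the toric cubic surface
\[x_0^3=x_1x_2x_3.\]
Removing its three lines leaves the open subset $U=\{x_0\neq0\}$. We use the Weil height
\[H(\mathbf x)=\prod_{\nu}\max_{0\le j\le 3}|x_j|_\nu^{d_\nu},\]
where $\nu$ runs over the places of $K$, the absolute value $|\cdot|_\nu$ extends one of the standard absolute values of $\Q$, and $d_\nu$ is the local degree. For the counting function
\[N(B):=\#\{\mathbf x\in U(K)\mid H(\mathbf x)\le B\},\]
Manin's conjecture \cite{FMT}, as refined by Peyre \cite{Peyre} and by Batyrev and Tschinkel \cite{BTb}, predicts growth like an explicit multiple of $B(\log B)^6$.

Batyrev and Tschinkel \cite{BTa,BTb} confirmed this by harmonic analysis on the adelic torus. Their method uses Hecke $L$-functions and analytic continuation in several variables. In the form developed by Chambert-Loir and Tschinkel \cite{CLT}, it saves a power of $B$ in the error term for smooth toric varieties, which is more than we attempt here. A recent preprint of Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} includes a further proof of the asymptotic formula for toric varieties, stated without an error term.

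More elementary methods were first developed over $\Q$, for $S$ in \cite{Breteche,Fouvry,HBM} and for split toric varieties by Salberger \cite{Salberger}; see also \cite{Bongiorno,PS}. They were carried over to imaginary quadratic fields by Derenthal and Janda \cite{DJ}, for $S$ and class number one, and by Pieropan \cite{Pieropan}. Frei \cite{Frei} treated $S$ over all number fields. He constructs a fundamental domain for an action of $(\OK^\times)^7$ on a universal torsor. Three torsor variables are then summed by a uniform version of Schanuel's count \cite{Schanuel}, based on a theorem of Widmer \cite{Widmer}. The sum over the other six is compared with an integral, which requires estimates near the boundary of the fundamental domain.

We reprove Frei's theorem, replacing all of these steps by one lemma in one variable. It is an integral test for decreasing functions on the Arakelov class group (Lemma~\ref{lem:test}), and it applies because the logarithmic height is subadditive. All nine variables are handled alike, as are all number fields, including $\Q$. Units and ideal classes enter only through the compactness and the volume of one group. No Fourier analysis or complex analysis is needed.

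Several ingredients are borrowed. Splitting off one sum over ideals for each boundary divisor is the idea behind the $L$-factors in \cite{BTa} and the M\"obius inversion in \cite{Salberger,DJ,Frei}, and it is also used in \cite{TTT}. Lemma~\ref{lem:box} is the classical count of lattice points in parallelotopes \cite[Chapter~V]{Lang}. For the Arakelov class group see \cite{vdGS}; averages of such lattice point counts over this group are related to densities of ideals in \cite{BPW}. The step that appears to be new is the integral test, together with the observation that it suffices.

Write $\Delta_K$ for the discriminant of $K$, $h_K$ for the class number, $R_K$ for the regulator and $\omega_K$ for the number of roots of unity. Suppose that $K$ has $r$ real and $s$ complex places, and put $q:=r+s-1$.

\begin{maintheorem}[Frei]\label{thm:main}
Let $K$ be any number field. Then
\[N(B)=c_KB(\log B)^6+O_K\bigl(B(\log B)^5\bigr)\qquad(B\ge e),\]
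where, with $\p$ running over the nonzero prime ideals of $\OK$,
\[c_K:=\frac{9^q}{4\cdot6!}\left(\frac{2^r(2\pi)^s}{\sqrt{|\Delta_K|}}\right)^9\left(\frac{h_KR_K}{\omega_K}\right)^7\prod_\p\left(1-\frac1{\Norm\p}\right)^7\left(1+\frac7{\Norm\p}+\frac1{\Norm\p^2}\right).\]
\end{maintheorem}

\subsection{The leading constant}
That $c_K$ is the conjectured constant is checked in \cite[Section~1.1]{Frei}, using the computations of \cite{DJ}. We do not need those computations. The Euler product will come from Lemma~\ref{lem:euler}. The factor $9^q/(4\cdot6!)$ will appear in Section~\ref{sec:polytopes} as the volume $1/(36\cdot6!)$ of a polytope, multiplied by $9$ for each Archimedean place.

\subsection{More notation}
Let $d:=[K:\Q]$, $n:=r+s$ and
\[\beta:=\frac{2^r(2\pi)^s}{\omega_K\sqrt{|\Delta_K|}}.\]
The Archimedean places are given by embeddings $\sigma_1,\dots,\sigma_n$, with local degrees $d_1,\dots,d_n$. For $y\in K^\times$, put $l(y):=(d_i\log|\sigma_i(y)|)_i\in\R^n$.

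Let $\Div$ be the free Abelian group on the primes $\p$, with the degree homomorphism given by $\deg\p:=\log\Norm\p$. For $z\in\R^n$, put $\deg z:=z_1+\dots+z_n$. For a divisor or a vector, ``$\ge0$'' means that all coordinates are nonnegative. The divisors $D\ge0$ are thus the nonzero ideals of $\OK$, written additively.

If $v=(v_1,v_2)\in\Z^2$ and $g$ lies in an Abelian group, then $vg:=(v_1g,v_2g)$. Degrees and classes of pairs are taken componentwise. The Euclidean norm is $|\cdot|$, and all implied constants depend only on $K$.

\section{Passing to the Arakelov class group}

\subsection{The group}
To $y\in K^\times$ we attach the principal divisor
\[(y):=\Bigl(-\sum_\p\ord_\p(y)\,\p,\ l(y)\Bigr)\in\Div\times\R^n.\]
It determines $y$ up to a root of unity. The principal divisors form a discrete subgroup, and the quotient $G$ is the Arakelov class group. We write $[D,z]$ for the class of $(D,z)$ and abbreviate $[D]:=[D,0]$ and $[z]:=[0,z]$. By the product formula, $\deg[D,z]:=\deg D+\deg z$ is well defined.

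Counting measure times Lebesgue measure induces a Haar measure $dg$ on $G$, characterized by
\begin{equation}\label{eq:unfold}
\sum_{D\in\Div}\int_{\R^n}\psi(D,z)\,dz=\int_G\ \sum_{(D,z)\in g}\psi(D,z)\,dg
\end{equation}
for measurable $\psi\ge0$. The subgroup $G^0$ of classes of degree zero is an extension of the ideal class group by $\{z\mid\deg z=0\}/l(\OK^\times)$. By Dirichlet's unit theorem, the latter group is compact, of volume $R_K$ with respect to $dz_1\cdots dz_{n-1}$. Hence $G^0$ is compact, and for measurable $\psi\ge0$ on $\R$ we have
\begin{equation}\label{eq:degree}
\int_G\psi(\deg g)\,dg=h_KR_K\int_\R\psi(u)\,du.
\end{equation}

\subsection{Parametrization}
For $m\in\R^2$, let
\[\varphi(m):=\max\{m_1,\ m_2,\ -m_1-m_2\}.\]
This function is subadditive and positively homogeneous, and $\varphi(m)\asymp|m|$. The set $\{\varphi\le1\}$ is the triangle with vertices $(-2,1)$, $(1,-2)$, $(1,1)$. For every integer $k\ge1$, there are $9k$ points $m\in\Z^2$ with $\varphi(m)=k$. In particular,
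\[V:=\{v\in\Z^2\mid\varphi(v)=1\}\]
consists of the three vertices and the six points $\pm(1,0)$, $\pm(-1,1)$, $\pm(0,-1)$.

We regard $M\in\Div^2$ as a family of points $M_\p\in\Z^2$, and $x\in(\R^n)^2$ as a family of points $x_1,\dots,x_n\in\R^2$. Put
\[\varphi(M):=\sum_\p\varphi(M_\p)\deg\p,\qquad\varphi(x):=\sum_{i=1}^n\varphi(x_i).\]
Then $|\deg M|\ll\varphi(M)$ and $|\deg x|\ll\varphi(x)$. For $\gamma\in G^2$ and $\lambda\in\R$, define
\[F(\gamma,\lambda):=\#\{x\in(\R^n)^2\mid\gamma+[x]=0,\ \varphi(x)\le\lambda\}.\]
Since $x\mapsto[x]$ is a covering of the identity component of $G^2$, the function $F$ is finite and Borel measurable. It vanishes for $\lambda<0$.

\begin{proposition}\label{prop:param}
We have
\begin{equation}\label{eq:param}
N(B)=\omega_K^2\sum_{M\in\Div^2}F\bigl([M],\log B-\varphi(M)\bigr).
\end{equation}
Moreover, for all $v\in V$ and all $z\in\R^n$ with $z\ge0$,
\begin{equation}\label{eq:monotone}
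F(\gamma+v[z],\lambda-\deg z)\le F(\gamma,\lambda).
\end{equation}
\end{proposition}

\begin{proof}
Each point of $U(K)$ is $(1:t_1:t_2:(t_1t_2)^{-1})$ for a unique $(t_1,t_2)\in(K^\times)^2$. Write the pair of principal divisors $((t_1),(t_2))$ as $(M,x)\in\Div^2\times(\R^n)^2$. Since $\varphi\ge0$, the logarithm of the height of this point is
\[\sum_\nu\varphi\bigl(d_\nu\log|t_1|_\nu,\ d_\nu\log|t_2|_\nu\bigr)=\varphi(M)+\varphi(x).\]
The pairs $(M,x)$ that occur are those with $[M]+[x]=0$, and each occurs $\omega_K^2$ times. This proves \eqref{eq:param}.

If $x$ is counted on the left of \eqref{eq:monotone}, then $x+vz$ is counted on the right, because $\varphi(x+vz)\le\varphi(x)+\deg z$.
\end{proof}

\section{Proof of Theorem 1}

Here we deduce the theorem from Lemma~\ref{lem:main}, which is proved in Section~\ref{sec:proof}.

\subsection{M\"obius inversion}
With $X^m:=X_1^{m_1}X_2^{m_2}$, define integers $\mu(m,k)$ by the following identity of formal power series in $T$:
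\begin{equation}\label{eq:mu}
\sum_{m\in\Z^2}\sum_{k\ge0}\mu(m,k)X^mT^k=\prod_{v\in V}(1-X^vT)\cdot\sum_{m\in\Z^2}X^mT^{\varphi(m)}.
\end{equation}
Note that $\mu(0,0)=1$. For $M\in\Div^2$ and $A\in\Div$ with $A\ge0$, put $\mu(M,A):=\prod_\p\mu(M_\p,A_\p)$. By subadditivity, $\mu(m,k)\neq0$ implies $\varphi(m)\le k$. Hence
\begin{equation}\label{eq:support}
\mu(M,A)\neq0\quad\text{implies}\quad|\deg M|\ll\varphi(M)\le\deg A.
\end{equation}

Divide \eqref{eq:mu} by $\prod_v(1-X^vT)$, expand the geometric series, and compare coefficients, once for each prime. For $M'\in\Div^2$ and $A'\ge0$, this gives
\[\sum_{\substack{M+\sum_vvD_v=M'\\A+\sum_vD_v=A'}}\mu(M,A)=
\begin{cases}1&\text{if }A'=\sum_\p\varphi(M'_\p)\,\p,\\0&\text{otherwise,}\end{cases}\]
where the sum is over $M\in\Div^2$ and divisors $A\ge0$ and $D_v\ge0$ $(v\in V)$. We multiply by $F([M'],\log B-\deg A')$ and sum over $M'$ and $A'$. Only finitely many terms are nonzero, by \eqref{eq:support}. In view of \eqref{eq:param}, the result is
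\begin{equation}\label{eq:inversion}
N(B)=\omega_K^2\sum_{M,A}\mu(M,A)\,N^*([M],\log B-\deg A),
\end{equation}
where
\[N^*(\gamma,\lambda):=\sum_{\substack{(D_v)_{v\in V}\\D_v\ge0}}F\Bigl(\gamma+\sum_vv[D_v],\ \lambda-\sum_v\deg D_v\Bigr).\]

\begin{lemma}\label{lem:main}
For all $\gamma\in G^2$, $L\ge1$ and $a\ge0$, we have
\[N^*(\gamma,L-a)=\frac{9^q\beta^9(h_KR_K)^7}{4\cdot6!}\,e^{L-a}\Bigl(L^6+O\bigl((1+a+|\deg\gamma|)^6L^5\bigr)\Bigr).\]
\end{lemma}

\subsection{Computation of the constant}

\begin{lemma}\label{lem:euler}
The series $\sum_{M,A}|\mu(M,A)|e^{-(2/3)\deg A}$ converges, and
\[\sum_{M,A}\mu(M,A)e^{-\deg A}=\prod_\p\left(1-\frac1{\Norm\p}\right)^7\left(1+\frac7{\Norm\p}+\frac1{\Norm\p^2}\right).\]
\end{lemma}

\begin{proof}
In \eqref{eq:mu}, the coefficient of $T^0$ is $1$, and that of $T^1$ vanishes by the definition of $V$. Since $\varphi$ takes each value $k\ge1$ exactly $9k$ times on $\Z^2$, we have $\sum_m|\mu(m,k)|\ll k$ for $k\ge2$. The Euler factors of the first series are therefore $1+O(\Norm\p^{-4/3})$. Those of the second are obtained by setting $X=(1,1)$ in \eqref{eq:mu}, which gives
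\[(1-T)^9\Bigl(1+\frac{9T}{(1-T)^2}\Bigr)=(1-T)^7(1+7T+T^2),\]
and then $T=1/\Norm\p$.
\end{proof}

Now apply Lemma~\ref{lem:main} to every term of \eqref{eq:inversion}, with $L=\log B$ and $a=\deg A$. By Lemma~\ref{lem:euler} and the definition of $\beta$, the main terms add up to $c_KBL^6$. By \eqref{eq:support} and Lemma~\ref{lem:euler}, the error terms contribute
\[\ll BL^5\sum_{M,A}|\mu(M,A)|\,e^{-\deg A}(1+\deg A)^6\ll BL^5.\]
Thus Theorem~\ref{thm:main} follows from Lemma~\ref{lem:main}.

\section{Auxiliary results}

\subsection{Counting lattice points}
For $g\in G$, let $\ell(g)$ be the number of representatives $(D,z)\in g$ with $D\ge0$ and $z\ge0$.

\begin{lemma}\label{lem:box}
If $\deg g=u$, then $\ell(g)=\beta e^u+O(e^{u-u/d})$.
\end{lemma}

\begin{proof}
If $u<0$, then $\ell(g)=0$ and $e^u\le e^{u-u/d}$. Let $u\ge0$. Since $G^0$ is compact, we can write $g=[D,z]$ with $D$ in a fixed finite set and $z_i=d_iu/d+O(1)$.

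The representatives of $g$ are the $(D,z)-(y)$ with $y\in K^\times$. So $\omega_K\ell(g)$ counts the nonzero $y\in\prod_\p\p^{-D_\p}$ with $|\sigma_i(y)|\le e^{z_i/d_i}$ for all $i$. In $\R^r\times\CC^s$, this fractional ideal is one of finitely many lattices, and its covolume is $2^{-s}\sqrt{|\Delta_K|}\,e^{-\deg D}$. The inequalities define a product of intervals and discs with radii $\asymp e^{u/d}$ and volume $2^r\pi^se^{\deg z}$. The ratio of volume to covolume is $\omega_K\beta e^u$. It differs from the number of lattice points by at most the number of lattice cells meeting the boundary, which is $O(e^{(d-1)u/d})$.
\end{proof}

\subsection{The integral test}
Call a Borel function $f:G\to[0,\infty)$ \emph{decreasing} if $f(g+[z])\le f(g)$ for all $g\in G$ and $z\ge0$. Let $\delta:=1/(d(n+1))$. For a constant $C\ge1$, define
\[w_-(u):=\max\{0,\,1-Ce^{-\delta u}\},\qquad w_+(u):=(1+Ce^{-\delta u})\,\mathbf 1_{[-n,\infty)}(u).\]

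\begin{lemma}\label{lem:test}
There is a choice of $C$, depending only on $K$, such that every decreasing function $f$ satisfies
\[\beta\int_Gf(g)\,e^{\deg g}w_-(\deg g)\,dg\ \le\ \sum_{D\ge0}f([D])\ \le\ \beta\int_Gf(g)\,e^{\deg g}w_+(\deg g)\,dg.\]
\end{lemma}

\begin{proof}
We spread each $D\ge0$ over a cube of side $\eta_D:=e^{-\delta\deg D}\le1$. Let $Q_-:=[0,1)^n$ and $Q_+:=[-1,0)^n$. Since $f$ is decreasing, $f([D])$ is at least the mean of $f([D,z])$ over $z\in\eta_DQ_-$, and at most its mean over $z\in\eta_DQ_+$. Summing over $D$ and using \eqref{eq:unfold}, we obtain
\[\int_Gf\rho_-\,dg\le\sum_{D\ge0}f([D])\le\int_Gf\rho_+\,dg,\qquad\text{where}\quad\rho_\pm(g):=\sum_{\substack{(D,z)\in g\\D\ge0,\ z\in\eta_DQ_\pm}}\eta_D^{-n}.\]

Put $u:=\deg g$ and $\eta:=e^{-\delta u}$. Every term of $\rho_\pm(g)$ satisfies
\[|u-\deg D|=|\deg z|\le n\eta_D\le n.\]
This shows that $\rho_\pm(g)=0$ for $u<-n$. It also shows that $\eta_D/\eta=e^{\delta(u-\deg D)}\asymp1$, and then that $|\eta_D-\eta|\le C_1\eta^2$ for a constant $C_1$. There are at most $\ell(g+[(1,\dots,1)])$ terms, so $\rho_\pm(g)$ is bounded when $u$ is bounded. The lemma will therefore hold for large $C$ once we know that
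\begin{equation}\label{eq:density}
\rho_\pm(g)=\beta e^u\bigl(1+O(\eta)\bigr)\qquad\text{for all large }u.
\end{equation}

For $0<\theta\le1$, let $\ell_\pm(g,\theta)$ count the $(D,z)\in g$ with $D\ge0$ and $z\in\theta Q_\pm$. Inclusion--exclusion and Lemma~\ref{lem:box} give
\[\ell_-(g,\theta)=\sum_{\varepsilon\in\{0,1\}^n}(-1)^{\deg\varepsilon}\,\ell(g-[\theta\varepsilon])=\beta e^u(1-e^{-\theta})^n+O(e^{u-u/d}).\]
Moreover, $\ell_+(g,\theta)=\ell_-(g+[(\theta,\dots,\theta)],\theta)$ and $e^{-u/d}=\eta^{n+1}$. For both signs, then,
\[\ell_\pm(g,\theta)=\beta e^u\bigl(\theta^n+O(\theta^{n+1}+\eta^{n+1})\bigr).\]
Take $\theta_1:=\eta-C_1\eta^2$ and $\theta_2:=\eta+C_1\eta^2$, which lie in $[\eta/2,1]$ for large $u$. Every $(D,z)$ counted by $\ell_\pm(g,\theta_2)$ has $|u-\deg D|\le n\theta_2\le2n\eta$ for large $u$. So, provided $C_1$ was chosen large enough in terms of $n$, these pairs also satisfy $\theta_1\le\eta_D\le\theta_2$. As the cubes $\theta Q_\pm$ increase with $\theta$, it follows that
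\[\theta_2^{-n}\,\ell_\pm(g,\theta_1)\le\rho_\pm(g)\le\theta_1^{-n}\,\ell_\pm(g,\theta_2).\]
Both bounds are $\beta e^u(1+O(\eta))$, which proves \eqref{eq:density}.
\end{proof}

From now on, $C$ is fixed as in the lemma.

\subsection{The basic polytopes}\label{sec:polytopes}
Consider the surjective linear map
\[\Pi:\R^V\to\R^2\times\R,\qquad\Pi(u):=\Bigl(\sum_vu_vv,\ \sum_vu_v\Bigr).\]
We give its six-dimensional fibres $\Pi^{-1}(\xi,\tau)$ the translation-invariant measure whose integral against $d\xi\,d\tau$ is Lebesgue measure on $\R^V$. For a function $w\ge0$ on $\R$, put
\[\Psi_w(\xi,\tau):=\int_{\Pi^{-1}(\xi,\tau)}\ \prod_vw(u_v).\]
We write $\Psi$ for $\Psi_w$ when $w=\mathbf 1_{[0,\infty)}$. This is the volume of a polytope, and by homogeneity $\Psi(0,\tau)=\alpha\max\{\tau,0\}^6$ for a constant $\alpha$.

\begin{lemma}\label{lem:volume}
For $w\in\{w_-,w_+\}$, $L\ge1$ and $p\in\R^2\times\R$, we have
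\[\Psi_w\bigl((0,L)-p\bigr)=\alpha L^6+O\bigl((1+|p|)^6L^5\bigr).\]
\end{lemma}

\begin{proof}
The triangle $\{\varphi\le1\}$ is the convex hull of $V$. So for each $\xi\in\R^2$ there is a $u\ge0$ with $\Pi(u)=(\xi,\varphi(\xi))$. Translation by such vectors, for $\xi$ and for $-\xi$, shows that
\[\Psi(0,\tau-\varphi(\xi))\le\Psi(\xi,\tau)\le\Psi(0,\tau+\varphi(-\xi)).\]
Since $\max\{L-b,0\}^6=L^6+O((1+|b|)^6L^5)$ for all real $b$, the estimate holds for $\Psi$.

For $w=w_\pm$, the signed Stieltjes measure $dw$ consists of at most one atom and a density $O(e^{-\delta t})$ on $[-n,\infty)$. Its total mass is $1$, and $w(u)=\int\mathbf 1_{[0,\infty)}(u-t)\,dw(t)$. By Fubini's theorem,
\[\Psi_w\bigl((0,L)-p\bigr)=\int_{\R^V}\Psi\bigl((0,L)-p-\Pi(t)\bigr)\prod_vdw(t_v).\]
It remains to insert the estimate for $\Psi$, since all moments of $|dw|$ are finite.
\end{proof}

\begin{lemma}\label{lem:constants}
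We have $\int_{\R^2}e^{-\varphi(\xi)}\,d\xi=9$ and $\alpha=1/(36\cdot6!)$.
\end{lemma}

\begin{proof}
Let $u_1,u_2,u_3$ be the coordinates belonging to the vertices $(-2,1)$, $(1,-2)$, $(1,1)$. Their contribution $(\xi,\tau)$ to $\Pi(u)$ satisfies
\[3u_1=\tau-\xi_1,\qquad3u_2=\tau-\xi_2,\qquad3u_3=\tau+\xi_1+\xi_2.\]
Thus $du_1\,du_2\,du_3=\frac19\,d\xi\,d\tau$, and $u_1,u_2,u_3\ge0$ means that $\tau\ge\varphi(\xi)$. Integrating $e^{-u_1-u_2-u_3}$ over this region with $\xi$ fixed therefore gives $\frac19e^{-\varphi(\xi)}$. The full integral is $1$, which proves the first claim.

Next, $6!\,\alpha=\int_0^\infty e^{-\tau}\Psi(0,\tau)\,d\tau$ is the integral of $\exp(-\sum_vu_v)$ over the $u\ge0$ with $\sum_vu_vv=0$. Let $y_1,y_2,y_3$ be the differences $u_{-v}-u_v$ for $v=(1,0)$, $(-1,1)$, $(0,-1)$. The constraint says that the vertices contribute $\xi=(y_1-y_2,\,y_2-y_3)$. Integrating $e^{-u_v-u_{-v}}$ with the difference $y_j$ fixed gives $\frac12e^{-|y_j|}$. Hence
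\[6!\,\alpha=\frac1{72}\int_{\R^3}\exp\bigl(-|y_1|-|y_2|-|y_3|-\max\{y_1-y_2,\,y_2-y_3,\,y_3-y_1\}\bigr)\,dy.\]
Write the $y_j$ in increasing order as $t-a$, $t$, $t+b$. The maximum is $a+b$ for three of the six orderings and $\max\{a,b\}$ for the other three. Also
\[\int_\R e^{-|t-a|-|t|-|t+b|}\,dt=\tfrac23\,e^{-a-b}(3-e^{-a}-e^{-b}).\]
Consequently,
\begin{align*}
6!\,\alpha&=\frac1{36}\int_0^\infty\!\!\int_0^\infty e^{-a-b}(3-e^{-a}-e^{-b})\bigl(e^{-a-b}+e^{-\max\{a,b\}}\bigr)\,da\,db\\
&=\frac1{36}\Bigl(\frac5{12}+\frac7{12}\Bigr)=\frac1{36}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Lemma 3.1}\label{sec:proof}

\subsection{The summation}
By \eqref{eq:monotone}, the function
\[f\bigl((g_v)_v\bigr):=F\Bigl(\gamma+\sum_vvg_v,\ L-a-\sum_v\deg g_v\Bigr)\]
on $G^V$ is decreasing in each of its nine variables. We apply Lemma~\ref{lem:test} to one variable at a time, keeping the others fixed. Sums and integrals may be interchanged because everything is nonnegative. With $u_v:=\deg g_v$, we find that
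\begin{equation}\label{eq:sandwich}
I(w_-)\le N^*(\gamma,L-a)\le I(w_+),\qquad I(w):=\beta^9\int_{G^V}f\,\prod_ve^{u_v}w(u_v)\,dg_v.
\end{equation}

\subsection{The integrals}
Let $w\in\{w_-,w_+\}$. By definition, $f$ counts the $x\in(\R^n)^2$ with
\[[x]=-\gamma-\sum_vvg_v\qquad\text{and}\qquad\sum_vu_v\le L-a-\varphi(x).\]
Fix the seven variables other than $g_{(1,0)}$ and $g_{(0,1)}$. The map sending this pair to $-\gamma-\sum_vvg_v$ is a measure-preserving bijection of $G^2$. So \eqref{eq:unfold} turns the integral over the pair, together with the count of $x$, into an integral over all $x\in(\R^n)^2$. In it, $u_{(1,0)}$ and $u_{(0,1)}$ are determined by
\[\sum_vu_vv=-\deg\gamma-\deg x.\]

The integrand now depends on the other seven variables only through their degrees, so \eqref{eq:degree} applies to each of them. These seven $u_v$ and the two coordinates of $\sum_vu_vv$ form a unimodular coordinate system on $\R^V$. Lebesgue measure in the seven $u_v$ is therefore the fibre measure of $\Pi$ times $d\tau$, where $\tau=\sum_vu_v$. Thus
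\[I(w)=\beta^9(h_KR_K)^7\int_{(\R^n)^2}\int_{-\infty}^{L-a-\varphi(x)}e^\tau\,\Psi_w(-\deg\gamma-\deg x,\ \tau)\,d\tau\,dx.\]
Substituting $\tau=L-a-\varphi(x)-t$ gives
\[I(w)=\beta^9(h_KR_K)^7e^{L-a}\int_{(\R^n)^2}\int_0^\infty e^{-\varphi(x)-t}\,\Psi_w\bigl((0,L)-p\bigr)\,dt\,dx,\]
where $p:=(\deg\gamma+\deg x,\ a+\varphi(x)+t)$ satisfies
\[1+|p|\ll(1+a+|\deg\gamma|)(1+\varphi(x)+t).\]
The weight $e^{-\varphi(x)-t}$ has finite moments of every order, and its integral is $9^n$ by Lemma~\ref{lem:constants}. Hence Lemma~\ref{lem:volume} yields
\[I(w)=9^n\alpha\,\beta^9(h_KR_K)^7e^{L-a}\Bigl(L^6+O\bigl((1+a+|\deg\gamma|)^6L^5\bigr)\Bigr)\]
for both choices of $w$. Since $9^n\alpha=9^q/(4\cdot6!)$, Lemma~\ref{lem:main} follows from \eqref{eq:sandwich}. This finishes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
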